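\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\xibar}{\overline{\xi}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{Theorem}{Theorem}
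\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title[The One-leg Gerby Vertex for Any Abelian Isotropy Group]{A Formula of the One-leg Gerby Gromov-Witten Vertex for Any Abelian Isotropy Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the one-leg orbifold Gromov-Witten vertex of $[\bC^2/G]\times\bC$ for every finite abelian group $G\subset GL_2$ and all torus weights. Neither the Gorenstein nor the Calabi-Yau condition is imposed. In the basis of irreducible representations of $G\wr S_d$, the vertex is the stationary phase expansion of an explicit function on the Ruijsenaars-Schneider phase space. We find the change of variables in closed form and show that it can diverge when $G\not\subset SL_2$. The invariants of local $\cB G$ gerbes follow.
\end{abstract}
\maketitle

\section{Introduction}
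Torus localization assembles the Gromov-Witten theory of a toric 3-orbifold from orbifold vertices \cite{Ros1}, which are series of cubic Hurwitz-Hodge integrals. For one gerby leg with isotropy group $\bZ_m\subset SL_2$, Zong \cite{Zong} determined the Calabi-Yau vertex by a linear system built from the characters of $\bZ_m\wr S_d$. Ross and Zong \cite{RZ} solved that system with loop Schur functions, and Ross \cite{Ros2} treated three legs. Zhou and Zong \cite{ZZ} computed the rubber theory of $[\bC^2/\bZ_m]\times\bP^1$ for arbitrary weights. All Calabi-Yau vertices obey topological recursion \cite{FLZ2}, and a refined vertex with an effective leg is computed in \cite{YZ}.

These results concern Gorenstein orbifolds. For other groups Mumford's relation is not available. What one has is a graph sum in each genus \cite{Chi,Tse,FLZ1} and a formula for linear Hodge integrals \cite{JPT}.

In this paper, we remove the Gorenstein and Calabi-Yau conditions from the formula for a gerby leg. Theorem 1 gives the vertex in each degree, in all genera at once. Theorem 2 gives the change of variables that it involves. In section 5, we recover a degree one formula of \cite{Zong}, and we show that outside the Gorenstein case the genus expansion can diverge already in degree one.

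Several ideas are borrowed. That the vertex is an $I$-function of a symmetric product is due to Nesterov \cite{Nes}. Recognizing such a function by stationary phase is the method of Coates and Givental \cite{CG}, and in degree one our integral is the usual toric mirror \cite{CCIT}. The matrix model of the phase space comes from \cite{FR,Obl}. Theorem 2 is a quantum mirror map in the sense of \cite{ACDKV}; compare \cite{Bou}. Its proof uses the relation between Calogero-Moser spaces and the Weyl algebra \cite{BW,Cos}.

\subsection{Formula for the vertex}
\subsubsection{The vertex as an oscillatory integral}
Let $G\subset(\bC^*)^2$ be a group of order $m$. Let $N\subset\mathbb{Q}^2$ be its preimage under $v\mapsto e^{2\pi\sqrt{-1}v}$, and let $N_+=N\cap\bR_{\geq0}^2$. The standard vector $e_a$ is $m_a$ times a primitive vector of $N$. Put $|v|=v_1+v_2$. We identify $G$ with $N\cap[0,1)^2$ and write $-k$ for the inverse of $k\in G$.

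Let $\sB\subset G\setminus\{0\}$ consist of the elements that are not a sum of two nonzero elements of $N_+$. If $G\subset SL_2$, then $\sB=G\setminus\{0\}$.

The coordinates of $\bC^2$ give line bundles $L_1,L_2$ on the universal curve over $\Mbar_{g,\gamma}(\cB G)$. At a point with monodromy $k$, the bundle $L_a$ has age $k_a$. Let $L_0$ be trivial. Let $\Lambda_a(t)$ be the equivariant Euler class of $R^1\pi_*L_a-R^0\pi_*L_a$, where $L_a$ has weight $t$. For a $G$-weighted partition $\mubar=\{(\mu_1,k_1),\dots,(\mu_l,k_l)\}$ of $d$, put
$$
H_{g,\mubar,\gamma}=\int_{\Mbar_{g,(-k_1,\dots,-k_l,\gamma)}(\cB G)}
\frac{\Lambda_1(t_1)\Lambda_2(t_2)\Lambda_0(-z)}{\prod_{i=1}^l(1+\mu_i\psi_i/z)} .
$$
The classes $\psi_i$ come from the coarse curve. Unstable integrals are defined by
$$
\int_{\Mbar_{0,1}}\frac1{1-a\psi_1}=\frac1{a^2},\qquad
\int_{\Mbar_{0,2}}\frac1{(1-a\psi_1)(1-b\psi_2)}=\frac1{a+b},
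$$
with a factor $1/m$ for maps to $\cB G$. The vertex is $F^\bullet=\exp F=\sum_dF^\bullet_d$, where
$$
F=\sum_{g,\,\mubar\neq\emptyset,\,\gamma}\frac{\lambda^{2g-2+l+d}}{|\Aut\mubar|}
\prod_{i=1}^l\Big(\frac{m\,\mu_i^{\mu_i}}{\mu_i!\,(-z)^{\mu_i}}\prod_{a:\,k_{i,a}=0}t_a\Big)
H_{g,\mubar,\gamma}\,p_{\mubar}\frac{x_\gamma}{\gamma!}.
$$
Here $\gamma$ runs over multisets in $\sB$, and $p_{\mubar}=\prod p_{(\mu_i,k_i)}$, $x_\gamma=\prod x_{\gamma_j}$, $\gamma!=|\Aut\gamma|$. The integrals of \cite{Zong} are the case $G=\bZ_m\subset SL_2$, $(t_1,t_2,z)=(\tau,-\tau-1,-1)$.

The coefficients of $F$ are polynomials in $t_1,t_2,z^{-1}$, so we may take $t_1,t_2>0$. Put
$$s_a=t_a/z,\qquad \sigma=m\sqrt{t_1t_2},\qquad w_0=\sum_at_a(1-\log t_a),\qquad t^k=t_1^{k_1}t_2^{k_2}.$$
With $B_j$ the Bernoulli polynomials, define a ring automorphism $\sD$ by
$$
\sD p_{(r,k)}=\sigma^{r-1}t^k\rho_k(z/r)\,p_{(r,k)},\qquad
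\rho_k(\psi)=\exp\sum_{a=1}^2\sum_{j\geq1}\frac{(-1)^{j-1}B_{j+1}(k_a)}{j(j+1)}\Big(\frac{\psi}{t_a}\Big)^j .
$$
The irreducible representations of $G\wr S_d$ are indexed by tuples $\xibar=(\xi^\chi)$ of partitions of total size $d$, one for each character $\chi$ of $G$. Their Schur functions are
$$S_{\xibar}=\prod_\chi s_{\xi^\chi}(p^\chi),\qquad\text{where } p_{(r,k)}=\sum_\chi\chi(k)p^\chi_r .$$

Let $u=\sqrt{-1}\lambda$ and $q=e^u$. The \emph{Ruijsenaars-Schneider phase space} $\cH_d$ consists of the solutions of
\begin{equation}\label{eqn:RS}
XY-qYX=\bi\bj
\end{equation}
modulo $GL_d$. Here $X,Y\in GL_d$, the column vector $\bi$ generates $\bC^d$ under $X$ and $Y$, and $\bj$ is a row vector. It has a volume form $\vol$, recalled in section 2.

An oriented basis of $N$ identifies $N$ with the abelianization of the free group on $X,Y$. Each primitive $v\in N$ lifts to a member $X_v$ of a free basis, unique up to conjugation \cite{OZ}; it is the Christoffel word of $v$. For $r\geq1$ put $P_{rv}=\tr X_v^r$ and $\Delta_{rv}=\det X_v^r$. Our potential is
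$$
W=\sum_{v\in\sB\cup\{e_1,e_2\}}y_vP_v-t_1\log\Delta_{e_1}-t_2\log\Delta_{e_2}.
$$
Let $y^0$ be the point where $y_{e_1}=y_{e_2}=1$ and the other $y_v$ vanish. For small $\lambda\neq0$ and $y$ near $y^0$, section 4.1 attaches to each $\xibar$ a nondegenerate critical point $c_{\xibar}$ of $W$. Let
\begin{align*}
I_{\xibar}&=\Big(\frac{\sigma}{2\pi z}\Big)^d\int_{c_{\xibar}}e^{-(W-dw_0)/z}\,\vol\\
&=\sigma^de^{-(W(c_{\xibar})-dw_0)/z}\big(\Hess W(c_{\xibar})^{-1/2}+O(z)\big)
\end{align*}
be the stationary phase expansion there. The Hessian determinant is taken with respect to $\vol$, and its square root is positive at $(\lambda,y)=(0,y^0)$. We will see that the exponent and all coefficients are holomorphic at this point.

\begin{Theorem}
Let $G\subset(\bC^*)^2$ be any finite group. There is a formal change of variables $y=y(x,\lambda)$, independent of $d,t_1,t_2,z$, such that for all $d\geq 1$
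$$
\sD F^\bullet_d=\sum_{|\xibar|=d}I_{\xibar}\,S_{\xibar}.
$$
\end{Theorem}

\subsubsection{Calculation of the change of variables}
Let $\cS(\lambda)=\frac{\sin(\lambda/2)}{\lambda/2}$ and $v\wedge v'=m(v_1v_2'-v_2v_1')$. Given integers $n_1,n_2\geq0$ and $n\in\bZ_{\geq0}^{\sB}$, form a list with $n_a$ copies of $e_a$ and $n_v$ copies of each $v\in\sB$. Let $\cA(n_1,n_2,n)$ be the average of
$$q^{\frac12\sum_{i<j}v^{(i)}\wedge v^{(j)}}$$
over all orderings $v^{(1)},v^{(2)},\dots$ of the list. Its coefficient of $\lambda^r$ is a sum over $r$ pairs of entries, weighted by a number that depends only on how the pairs overlap. So this coefficient is a polynomial in the multiplicities and the vectors, and $\cA$ makes sense for rational $n_1,n_2$.

\begin{Theorem}
We have $y_{e_a}=\cS(m_a\lambda)$, and $y_v=\cS(\lambda)\hat y_v$ for $v\in\sB$, where $\hat y$ is determined by
$$
x_k=\sum_n\frac{(-1)^{|n|-1}\hat y^n}{n!}\,(k_1)_{v_1-k_1}(k_2)_{v_2-k_2}\,\cA(-v_1,-v_2,n),\qquad k\in\sB.
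$$
Here $v=\sum_{v'\in\sB}n_{v'}v'$ and $(a)_j=a(a+1)\cdots(a+j-1)$. The sum is over those $n$ with $v-k\in\bZ^2$ and $|v|-|k|=|n|-1$.
\end{Theorem}

The two theorems determine $H_{g,\mubar,\gamma}$ for all $\gamma\in G^n$, including insertions outside $\sB$. Indeed, a stable integral is a polynomial in each part, and a part of size zero is an insertion. So for $M>3g-3+l+n$,
$$
H_{g,\mubar,\gamma}=\sum_{j=1}^M(-1)^{j-1}\binom MjH_{g,\,\mubar\sqcup\{(j,-\gamma_1)\},\,(\gamma_2,\dots,\gamma_n)} .
$$
We do not have a closed generating function for the insertions outside $\sB$. We also do not treat groups that act nontrivially along the leg.

\subsection{The Gromov-Witten invariants of local $\cB G$ gerbes}
For $a=(a_1,a_2)\in\bZ^2$, consider the total space of $L_1(-a_1)\oplus L_2(-a_2)$ over $\bP^1\times\cB G$, with fiber weights $t_1,t_2$. Let $C^\bullet_d$ be the sum of its disconnected degree $d$ invariants, without degree zero connected components, weighted by $\lambda^{2g-2}x_\gamma/\gamma!$.

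\begin{Theorem}
With $y$ as in Theorem 2,
$$
C^\bullet_d=\lambda^{-2d}\sum_{|\xibar|=d}\frac{\Delta_{e_1}^{a_1}\Delta_{e_2}^{a_2}}{\Hess W}(c_{\xibar}).
$$
\end{Theorem}

\section{The Ruijsenaars-Schneider Phase Space}
\subsection{Moduli spaces}
We view $\cH_d$ as a family over the $q$-line. A matrix $M$ orthogonal to the image of the differential of (\ref{eqn:RS}) satisfies $MX=qXM$, $YM=qMY$ and $M\bi=0$. Its kernel is invariant and contains $\bi$, so $M=0$. Hence the family is smooth of relative dimension $2d$. At $q=1$ we have $\bj=0$ \cite{Nak}, and the fiber is $\Hilb^d(T)$ for $T=\Hom(N,\bC^*)$. We write $Z^v$ for the monomials on $T$, and $Z_a=Z^{e_a}$.

Where $X=\mathrm{diag}(\alpha_1,\dots,\alpha_d)$ has distinct eigenvalues and $\bi=(1,\dots,1)^T$, equation (\ref{eqn:RS}) and Cauchy's determinant give
\begin{equation}\label{eqn:chart}
Y_{bc}=\frac{(1-q)\alpha_c\beta_c}{\alpha_b-q\alpha_c},\quad \det Y=C\prod_b\beta_b,\quad
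C=\prod_{b<c}\frac{(\alpha_b-\alpha_c)^2}{(\alpha_b-q\alpha_c)(\alpha_b-q^{-1}\alpha_c)},
\end{equation}
where $\beta_b=Y_{bb}$. Divide $dX\,dY\,d\bi\,d\bj$ by the differentials of the equations, by the Haar form, and by $\pm q^{-d(d-1)/2}\det X\det Y$. The result is the nowhere vanishing form $\vol$. In the chart it equals $\prod_b\omega_b$, where $\omega=d\log\alpha\wedge d\log\beta$.

The moves
\begin{equation}\label{eqn:moves}
(X,Y,\bj)\mapsto(X,YX,\bj X),\qquad (X,Y,\bj)\mapsto(XY,Y,\bj Y)
\end{equation}
preserve (\ref{eqn:RS}), the form $\vol$ and the matrix $XYX^{-1}Y^{-1}$. They generate $SL_2(\bZ)$, so any oriented basis of $N$ may be used.

We call a basis \emph{adapted} if its first vector is $e_1/m_1$. Then $P_v$, for $v\in N_+$, is a polynomial in $X^{\pm1}$ and $Y$, of degree $mv_2/m_1$ in $Y$. A basis that starts with $-e_2/m_2$ has the same property with the indices exchanged.

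\subsection{Factorization}
Let $d=d_1+\dots+d_l$. Take points of $\cH_{d_1},\dots,\cH_{d_l}$ with the same $q$, such that $X_b$ shares no eigenvalue with $X_c$ or $qX_c$ for $b\neq c$. Put $X=\bigoplus X_b$, concatenate the $\bi_b$ and the $\bj_b$, and give $Y$ the diagonal blocks $Y_b$. Then (\ref{eqn:RS}) determines the other blocks of $Y$.

Let $U$ be the open set on which the result lies in $\cH_d$. At $q=1$, the map $U\to\cH_d$ takes the disjoint union of subschemes. The torus $(\bC^*)^l$ acts on $U$ by scaling the pairs $(Y_b,\bj_b)$. It scales the block columns of $Y$, and it preserves $\vol$ by the formula in the chart.

\subsection{The additive model}
Let $\cC_d$ be the Calogero-Moser family $\{[A,B]-u=\bi\bj\}/GL_d$, again with $\bi$ cyclic. Its fiber at $u=0$ is $\Hilb^d(\bC^2)$. We give $A,B$ weight one and $u$ weight two.

The circle rotates $(A,B)$ with Hamiltonian $H=\frac12\tr(A^2+B^2)$. In each fiber the critical points of $H$ are the fixed points. They are indexed by partitions $\xi$ of $d$. They are nondegenerate, since the tangent weights are plus and minus the hook lengths \cite{Nak,Wil}. We label them so that $H=\lambda c(\xi)$, where $c(\xi)$ is the sum of the contents. Let $h_\xi$ be the product of the hook lengths, and let $h_{\xibar}=\prod h_{\xi^\chi}$.

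\begin{lemma}\label{lem:local}
Near the set of subschemes with a given cycle $\sum d_bp_b$, the family $\cH_d$ is analytically isomorphic to the fiber product of the $\cC_{d_b}$ over the $u$-line. At $u=0$ the isomorphism is induced by logarithmic coordinates at the points $p_b$.
\end{lemma}
\begin{proof}
The families are smooth, so it suffices to construct a map that is as stated at $u=0$. Factorize first by the eigenvalues of $X$ and then, in the same way, by those of $Y$. This leaves a single point, which we scale to $(1,1)$. Put
$$
L=\log X,\quad Y'=\frac{e^{\ad L}-e^u}{\ad L-u}\,Y,\quad B=\log Y',\quad A=\frac{e^{\ad B}-1}{\ad B}\,L .
$$
Then $XYX^{-1}-qY=[L,Y']-uY'=([A,B]-u)Y'$, that is,
\begin{equation}\label{eqn:comm}
XYX^{-1}Y^{-1}-q=([A,B]-u)\,Y'Y^{-1}.
\end{equation}
So $(A,B,\bi,\bj X^{-1}Y'^{-1})$ lies in $\cC_d$. At $u=0$ we have $A=\log X$ and $B=\log Y$.
\end{proof}

\section{Rubber Calculus}
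Let $K$ be a combination of the $p_{\mubar}$, $|\mubar|=d$, with coefficients in $\bC[z^{-1}][[\lambda,x]]$ and constant term $p_{(1,0)}^d/d!$. Write $\sD K=\sum K_{\xibar}S_{\xibar}$. We call $K$ \emph{semiclassical} if
$$z\log(h_{\xibar}K_{\xibar})\in\bC[[z,\lambda,x]]\qquad\text{for every }\xibar.$$

\begin{lemma}\label{lem:unique}
Two semiclassical series that agree modulo $z^{-2}$ are equal.
\end{lemma}
\begin{proof}
Let $\delta$ be the part of $K-K'$ of lowest order in $(\lambda,x)$. Since $\log(K_{\xibar}/K'_{\xibar})$ has at most a simple pole at $z=0$, so does $\sD\delta$. The operator $\sD$ is invertible over $\bC[[z]]$, so $\delta$ has at most a simple pole. But its coefficients lie in $z^{-2}\bC[z^{-1}]$. Hence $\delta=0$.
\end{proof}

\subsection{Linear Hodge integrals}
For $\bt(\psi)=\sum\bt_j\psi^j$, define $\cZ(p;\bt)=\sum_\xi\cZ_\xi(\bt)s_\xi(p)$ by
$$
\log\cZ=\sum_{g,\mu,n}\frac{\hbar^{2g-2+l+|\mu|}\,p_\mu}{|\Aut\mu|\,n!}\prod_{i=1}^l\frac{\mu_i^{\mu_i}}{\mu_i!\,(-z)^{\mu_i}}
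\int_{\Mbar_{g,l+n}}\frac{\Lambda_0(-z)\prod_{j=1}^n\bt(\psi_{l+j})}{\prod_{i=1}^l(1+\mu_i\psi_i/z)} .
$$
The stable terms with $\mu=\emptyset$ are included.

\begin{lemma}\label{lem:linear}
The series $z\log(h_\xi\cZ_\xi)$ contains no negative power of $z$.
\end{lemma}
\begin{proof}
Let $\mathsf{C}=\sum\mathsf{C}_\xi s_\xi$ be the series of disconnected equivariant invariants of $\bP^1$ relative to $\infty$, with the insertion $\exp\sum\bt_j\tau_j(1)$. Its coefficients are polynomials in $z$. For dimension reasons $\mathsf{C}=e^{p_1}$ at $\bt=0$.

Localization \cite{GV} gives $\mathsf{C}=\mathsf{R}\cZ$. Here $\mathsf{R}$ is the identity plus the matrix of disconnected rubber integrals of $(z-\psi^0)^{-1}$ with the same insertion, and $\psi^0$ is the target cotangent class. Given a marked point, $\psi^0$ is the class of the divisor where a node of the target separates that point from $0$. Together with rigidification \cite[\S1.5]{MP}, this gives
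$$z\,\partial\mathsf{R}/\partial\bt_j=\mathsf{H}_j\mathsf{R}.$$
The matrix $\mathsf{H}_j$ consists of the nonequivariant invariants of $(\bP^1,0,\infty)$ with the insertion $\tau_j(\mathrm{pt})\exp\sum\bt_i\tau_i(1)$.

The Virasoro constraints remove descendents of $1$ by rules that do not depend on the relative conditions \cite[Theorem 3]{OP}. The stationary matrices are diagonal in the Schur basis \cite[Theorem 1]{OP}. So every $\mathsf{H}_j$ is diagonal. At $\bt=0$, the matrix $\mathsf{R}$ is the double Hurwitz series \cite{LLZ}, which is diagonal with eigenvalues $e^{\hbar c(\xi)/z}$. Therefore $\cZ_\xi=e^{-U_\xi/z}\mathsf{C}_\xi$ with $U_\xi$ independent of $z$.
\end{proof}

\subsection{The vertex}
\begin{proposition}\label{prop:semi}
The series $F_d^\bullet$ is semiclassical.
\end{proposition}
\begin{proof}
Orbifold quantum Riemann-Roch \cite{Chi,Tse,FLZ1} expresses the push-forward of $\Lambda_1(t_1)\Lambda_2(t_2)$ to $\Mbar_{g,n}$ as a sum over stable graphs whose vertices carry characters of $G$. A vertex of genus $h$ has weight $\sigma^{2h-2}$. It has any number of extra points, which carry $\psi(1-\rho_0(\psi))$ and are forgotten. A leg with monodromy $k$ at a vertex $\chi$ carries $\chi(k)t^k\rho_k(\psi)$. An edge between $\chi$ and $\chi'$ carries $\sigma^2$ times
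$$
\sum_{i,j}V^{\chi\chi'}_{ij}\psi^i\psi'^j=\frac1m\sum_{k\in G}\chi(k)\chi'(-k)\frac{1-\rho_k(\psi)\rho_{-k}(\psi')}{\psi+\psi'} .
$$
The class $\Lambda_0(-z)$ splits over the vertices, with a factor $-z$ for each edge.

For a part $(r,k)$, the operator $\sD$ supplies the factor $\rho_k(z/r)$, and
$$
\frac{\rho_{-k}(\psi)\rho_k(z/r)}{1+r\psi/z}=\frac1{1+r\psi/z}-\frac zr\cdot\frac{1-\rho_{-k}(\psi)\rho_k(z/r)}{\psi+z/r}.
$$
Our conventions give $\int_{\Mbar_{0,2}}f(\psi_2)/(1+r\psi_1/z)=-\frac zrf(z/r)$. So the last term is an edge leading to an unstable vertex that carries the part. The same rule shows that graphs with only unstable vertices give the unstable terms of $\sD F$. With $\hbar=\sigma\lambda$, we obtain
$$
\mathcal{D}_0\cdot\sD F^\bullet=\exp\Big(-\frac{z\hbar^2}2\sum V^{\chi\chi'}_{ij}\frac{\partial^2}{\partial\bt^\chi_i\partial\bt^{\chi'}_j}\Big)\prod_\chi\cZ(p^\chi;\bt^\chi),
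$$
evaluated at $\bt^\chi=\psi(1-\rho_0(\psi))+\sum_v\chi(v)t^v\rho_v(\psi)x_v$. Here $\mathcal{D}_0$ is the value of the right side at $p=0$.

Take the coefficient of $S_{\xibar}$ and then the logarithm. The result is a sum over connected graphs whose vertices are derivatives of the $\log\cZ_{\xi^\chi}$. It converges as a series in $x$ and in the variables $t_a^{-1}$ that occur in $\rho$. Each vertex is $O(z^{-1})$ by Lemma \ref{lem:linear}, and each edge is $O(z)$. So every connected graph is $O(z^{-1})$. This holds also for $\xibar=\emptyset$, which gives $\log\mathcal{D}_0$. Subtracting finishes the proof.
\end{proof}

\section{Oscillatory Integrals}
\subsection{Critical points and cycles}
Let $w$ be the potential for $d=1$, and let $w^0=\sum_a(Z_a-t_a\log Z_a)$ be its value at $y^0$. The critical points of $w^0$ are the points $c_\chi$ where $Z^v=\chi(v)t^v$. Each has critical value $w_0$, Hessian $\sigma^2$ and thimble $\ell_\chi=c_\chi\cdot\Hom(N,\bR_{>0})$.

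For a partition $\mu$ of $d$ with $l$ parts, consider pairs consisting of distinct points $p_1,\dots,p_l\in T$ and a subscheme with cycle $\sum\mu_bp_b$. Let $\Sigma_\mu$ be a resolution of the closure of this set in $T^l\times\Hilb^d(T)$. It has dimension $d+l$ and is proper over $T^l$.

Given characters $\vec\chi=(\chi_1,\dots,\chi_l)$, take a small disc in $\prod\ell_{\chi_b}$ around the critical point. Pull its class back to $\Sigma_\mu$ and push it to $\Hilb^d(T)$. This gives a relative cycle $C_{\mu,\vec\chi}$, which we continue to the nearby fibers. Let $\mu^\chi$ consist of the parts with $\chi_b=\chi$. We write $\ch_\xi$ for the characters of symmetric groups.

\begin{proposition}\label{prop:cycles}
For small $u\neq0$ and $y$ near $y^0$, there are nondegenerate critical points $c_{\xibar}$ of $W$ with the following properties.
\begin{enumerate}
\item The exponent and the coefficients of $I_{\xibar}$ extend holomorphically to $u=0$.
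\item Up to a fixed sign $(\pm1)^{d-l}$, which we absorb into $C_{\mu,\vec\chi}$,
$$
\Big(\frac{\sigma}{2\pi z}\Big)^d\int_{C_{\mu,\vec\chi}}e^{-(W-dw_0)/z}\,\vol\ \sim\sum_{|\xi^\chi|=|\mu^\chi|}\ \prod_\chi\ch_{\xi^\chi}(\mu^\chi)\,I_{\xibar}.
$$
This holds as $z\to0^+$ for each Taylor coefficient at $(u,y)=(0,y^0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix the sizes $d_\chi=|\xi^\chi|$ and apply Lemma \ref{lem:local} at the critical points of $w$. Make a real unimodular change of $(A,B)$ so that $w^0$ has quadratic part $\frac\sigma2(A^2+B^2)$. Then rescale $(A,B,u)$ by $(\epsilon,\epsilon,\epsilon^2)$. At $u=0$ the function $W$ is the sum of $w$ over the cycle. So, up to an additive function of the parameters,
$$\epsilon^{-2}W=\sigma H+O(|\epsilon|+|y-y^0|),$$
where $H$ is the sum of the Hamiltonians of the $\cC_{d_\chi}$. Over a circle $|u|=r$ in the rescaled family, the fixed point $\xibar$ therefore deforms to a nondegenerate critical point $c_{\xibar}$. Varying $\epsilon$ defines it over a punctured disc. Its critical value is bounded, so it extends to $u=0$.

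Map $\prod\cC_{d_\chi}$ properly to a vector space by homogeneous functions. Let $V_u$ be the part of the fiber that lies over an $S^1$-invariant ball and has $|H|\leq\delta$. Let $V_u'=V_u\cap\{H=\delta\}$. By homogeneity, the boundary of the ball is transverse to $\{H=0\}$ at $u=0$. So for small $\delta$ and $|u|\leq r\ll\delta$, the pairs $(V_u,V_u')$ form an equivariantly trivial family.

For $u\neq0$, their homology is concentrated in degree $2d$ and has a basis of invariant Lefschetz thimbles $C_{\xibar}$. Hence the Poincar\'e dual of any class has a unique equivariant lift. The restrictions of this lift to the fixed points do not depend on $u$. We compute them for both kinds of cycles.

Let $\varepsilon\in H^2_{S^1}(\mathrm{pt})$ be the class of $\bR^2\subset\bC^2$. It is also the class of one of the two invariant complex lines. The thimble $C_{\xibar}$ contains a single fixed point, and its normal weights there are the hook lengths. Suitably oriented, it restricts to $h_{\xibar}\varepsilon^d$ at that point and to zero at the others.

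On the factor $\Hilb^{d_\chi}(\bC^2)$, the class of $C_{\mu,\vec\chi}$ is the Nakajima monomial $\prod_i\mathfrak{p}_{-\mu^\chi_i}(\varepsilon)|0\rangle$. Vasserot's theorem \cite{Vas,LQW} identifies these monomials with power sums and the normalized fixed points with Schur functions. It says that the restriction to $\xi$ is $\ch_\xi(\mu^\chi)h_\xi\varepsilon^{d_\chi}$. A transposition of all labels would only contribute $(-1)^{d-l}$. Therefore
$$C_{\mu,\vec\chi}=\sum_{\xibar}\prod_\chi\ch_{\xi^\chi}(\mu^\chi)\,C_{\xibar}.$$
We also see that the class $C_{\xibar}$ does not depend on the path used for the thimble.

The integral of $e^{-W/z}\vol$ over $C_{\xibar}$ is holomorphic in $(u,y)$ for $|u|\leq r$, since $V_u'$ is a complex hypersurface. For $|u|=r$, choose the path so that $\mathrm{Re}\,H$ increases along it. Move the thimble slightly so that it passes through $c_{\xibar}$. Then $\mathrm{Re}\,W$ has a unique, nondegenerate minimum on it. So the integral times $e^{W(c_{\xibar})/z}$ has its stationary phase expansion uniformly on $|u|=r$. Cauchy's formula shows that the coefficients extend to the disc, and that the expansion holds for each Taylor coefficient.
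\end{proof}

\subsection{Contribution from each partition}
Consider the relative algebraic de Rham cohomology of $\cH_d$ with differential $d-dW/z$ and coefficients in $\bC[s_1,s_2,y,z^{-1}]$. Let $\nabla$ be the Gauss-Manin derivative in $u$. Restrict $\nabla^j[\vol]$ to $u=0$, pull it back to $\Sigma_\mu$, and apply the Gysin map to $T^l$, with the sign fixed above. This is possible because $W=\sum\mu_bw(p_b)$ on $\Sigma_\mu$. Since $T^l$ is affine, the result is represented by an algebraic form $\eta_{\mu,j}$ of top degree. Put
$$\eta_\mu=e^{-\sum\mu_b(w-w^0)(p_b)/z}\sum_{j\geq0}\frac{u^j}{j!}\eta_{\mu,j},$$
expanded in $y-y^0$.

By Stokes' theorem, such classes pair with our relative cycles up to terms exponentially smaller than $e^{-dw_0/z}$. Under this pairing $\nabla$ is dual to the continuation of cycles, and the Gysin map is dual to their pull-back. So, up to such terms,
$$\int_{C_{\mu,\vec\chi}}e^{-W/z}\vol=\int_{\prod\ell_{\chi_b}}e^{-\sum\mu_bw^0(p_b)/z}\eta_\mu .$$

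If $v\in N$ has class $k\in G$, then Euler's integral and Stirling's formula give
\begin{equation}\label{eqn:gamma}
\frac{r\sigma}{2\pi z}\int_{\ell_\chi}e^{-r(w^0-w_0)/z}Z^v\omega\sim\chi(k)t^k\rho_k(z/r)
\prod_a\Big(\frac zr\Big)^{v_a-k_a}\frac{\Gamma(rs_a+v_a)}{\Gamma(rs_a+k_a)} .
\end{equation}
Let $\langle Z^v\omega\rangle_r$ be the last product times $p_{(r,k)}$. Apply $\langle\ \rangle_{\mu_b}$ to the $b$-th factor of $T^l$, and define
$$
J_d=\sum_{|\mu|=d}\frac{(2\pi z)^{l-d}}{|\Aut\mu|\prod_b\mu_b^2}\,\langle\eta_\mu\rangle .
$$
Proposition \ref{prop:cycles} and the Frobenius formula for Schur functions give
\begin{equation}\label{eqn:J}
\sD J_d=\sum_{\xibar}I_{\xibar}S_{\xibar}.
\end{equation}
At $u=0$ only $\mu=(1^d)$ contributes, because otherwise $\dim\Sigma_\mu<2d$. So $J_d=J_1^d/d!$ there. In particular $J_d$ has constant term $p_{(1,0)}^d/d!$, and our orientations give the positive square root of the Hessian.

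Give $x_v$ and $y_v$ the degree $1-|v|$, which is nonnegative by Lemma \ref{lem:lattice}.

\begin{lemma}\label{lem:props}
Let $K_d$ be either $F_d^\bullet$ or $J_d$.
\begin{enumerate}
\item The coefficient of $p_{\mubar}x_\gamma$, or of $p_{\mubar}y_\gamma$, vanishes unless $\sum k_i=\sum\gamma_j$ in $G$. Each of its Taylor coefficients is $z^{-e}$ times a polynomial in $s_1,s_2$, where
$$e=d-l+\sum_i|k_i|+\sum_j(1-|\gamma_j|).$$
\item At $s_a=0$, the monomial $\prod_{i=1}^dp_{(1,k_i)}$ has the same coefficient in $K_d$ and in $K_1^d/d!$, provided that $k_{i,a}\neq0$ for at most one $i$.
\item Set the variables of positive degree to zero. Then the coefficient of $s_1s_2\,p_{(1,0)}^d$ in $d!K_d-K_1^d$ is $\binom d2m\lambda^2/2$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof for $F^\bullet$]
The class $\Lambda_a(t_a)$ has a pole only where $L_a$ is trivial. The pole is simple, and all $k_{i,a}$ vanish there. So the factors $t_a$ in $F$ cancel it, and a dimension count gives (1).

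For the same reason, a connected term with $l\geq2$ and some $k_{i,a}=0$ is divisible by $t_a$. This gives (2).

In (3), only connected terms with two parts and both $L_a$ trivial can contribute. Since $\lambda_g^2=0$ for $g>0$, only genus zero remains. It contributes $\frac m4\lambda^2s_1s_2\,p_{(1,0)}^2$ to $F$.
\end{proof}

\begin{proof}[Proof for $J$]
(1) The torus $T$ acts on $\cH_d$ by scaling $X$ and $Y$. Equivariance gives the condition on monodromies and the factor $z^{-e}$. What remains is rational in $s_1,s_2$, and its denominator is a product of linear functions of $s_1$ or of $s_2$. By symmetry it suffices to show that it is a polynomial in $s_2$ for each large $s_1$.

Use an adapted basis, and restrict the class of $\eta_{\mu,j}$ to the open subset of $T^l$ where the $\alpha_b$ are distinct. There it can be computed on the family $U$ of section 2.2, with $d_b=\mu_b$. Under $(\bC^*)^l$, the forms $\vol$ and $d\log\Delta_{e_a}$ are invariant. Each $P_v$ is a sum of components with weights in $\bZ_{\geq0}^l$. Give every component its own coefficient, of the opposite weight. The class is then invariant, so it has an invariant representative. After we specialize the coefficients, this representative is a sum of terms
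$$f(\alpha)\prod_b\beta_b^{n_b}\omega_b,\qquad n_b\geq0,$$
where $f$ is a polynomial in $s_1,s_2$ and may have poles on the diagonals.

Rotate the cycles $\ell_{\chi_b}$ by small distinct angles in the $Z_1$ direction, so that their product avoids the diagonals. For large $s_1,s_2$, exact forms integrate to zero, so we may use the new representative. Now $\alpha$ is a function of $Z_1$, and $\beta$ is a function of $Z_1$ times $Z_2^{m_1/m}$. So the $Z_2$ integrals give the factors $\Gamma(\mu_bs_2+n_bm_1/m)$. The sum over characters keeps only the terms with $n_bm_1/m\equiv k_{b,2}$ modulo $\bZ$. Dividing by $\Gamma(\mu_bs_2+k_{b,2})$ leaves a polynomial in $s_2$.

(2) For $\mu=(1^d)$, the chart (\ref{eqn:chart}) trivializes the family. The integrand is the Taylor expansion of
$$C^{ms_2/m_1}\,e^{-\sum y_vP_v/z}\prod_bZ_1(p_b)^{s_1}Z_2(p_b)^{s_2}\,\omega_b .$$
If $k_{b,2}=0$, the normalized integral over $Z_2(p_b)$ is evaluation at $\beta_b=0$, up to $O(s_2)$. If all the $\beta_b$ but one vanish, then $Y$ has one nonzero column, and $P_v=\sum_bZ^v(p_b)$. So at $s_2=0$ the integral is a product of degree one integrals. The case $s_1=0$ is symmetric.

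(3) The same argument shows that, to first order in $s_2$, the difference comes only from the factor $\frac m{m_1}s_2\log C$. Fix a pair $b<c$. Put $\theta=\log(Z_1(p_b)/Z_1(p_c))$ and $f(\theta)=\log(1-e^\theta)$. The sum over characters averages $\alpha_b/\alpha_c$ over the $m_1$-th roots of unity. It turns the corresponding term of $\log C$ into
$$\frac1{m_1}\big(2f(\theta)-f(\theta+m_1u)-f(\theta-m_1u)\big).$$
This is integrated along a horizontal line against
$$y_{e_1}^{-ds_1}\frac{\Gamma(2s_1)}{\Gamma(s_1)^2}\Big(2\cosh\frac\theta2\Big)^{-2s_1}d\theta=\frac{s_1}2\,d\theta+O(s_1^2).$$
Along the line, $f'$ goes from $0$ to $1$, and the higher derivatives vanish at both ends. So the pair contributes $\frac m{m_1}s_2\cdot\frac{s_1}2\cdot m_1\lambda^2$.
\end{proof}

\subsection{Proof of Theorem 1}
Both $F_1^\bullet$ and $J_1$ have the form
\begin{equation}\label{eqn:one}
p_{(1,0)}-\frac1z\Big((t_1\tau_{e_1}+t_2\tau_{e_2})p_{(1,0)}+\sum_{v\in\sB}\tau_vp_{(1,v)}\Big)+O(z^{-2}),
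\end{equation}
with coefficients $\tau$ independent of $t$. This follows from Lemmas \ref{lem:props}(1) and \ref{lem:lattice}, since in both series $p_{(1,0)}$ has coefficient $1$ at $t=0$. For $J_1$, equation (\ref{eqn:gamma}) gives
$$\tau_{e_a}=\log y_{e_a},\qquad\tau_v=y_v\,y_{e_1}^{-v_1}y_{e_2}^{-v_2}+(\text{terms nonlinear in the }y_{v'},\ v'\in\sB).$$
So there is a unique series $y(x,\lambda)$ for which $J_1\equiv F_1^\bullet$ modulo $z^{-2}$. It preserves degrees.

Let $d\geq2$. We claim that for both series
\begin{equation}\label{eqn:trunc}
K_d\equiv\frac{K_1^d}{d!}-\frac{\phi}{2z}\,\frac{p_{(2,0)}p_{(1,0)}^{d-2}}{(d-2)!}\pmod{z^{-2}},
\end{equation}
where $\phi$ has degree zero and does not depend on $t$. A term $z^{-e}s_1^is_2^j$ survives only if $e+i+j\leq1$. If $\mu\neq(1^d)$, this allows only the displayed term.

Let $\mu=(1^d)$. If all the $k_b$ vanish, then $i=0$ or $j=0$, and Lemma \ref{lem:props}(2) applies. Otherwise $i=j=0$. By Lemma \ref{lem:lattice}, either exactly one $k_b$ is nonzero, or the $k_b$ add up to $e_1$ or $e_2$ in $N$ and so lie on one axis. Lemma \ref{lem:props}(2) applies again. This proves (\ref{eqn:trunc}).

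For $F^\bullet$ we have $\phi=\lambda$. As before, both $L_a$ must be trivial, and only genus zero contributes.

For $J$, write $u=\sqrt{-1}\lambda'$. Then $\phi$ vanishes at $\lambda'=0$. Let $\xibar$ be a single partition $\xi$ placed at one character. At $y^0$ its critical value is $dw_0+\sigma c(\xi)\lambda'+O(\lambda'^2)$. The coefficient of $s_\xi$ in $p_2p_1^{d-2}/(2(d-2)!)$ is $c(\xi)/h_\xi$. So the terms in $\lambda'/z$ of (\ref{eqn:J}) show that $\partial\phi/\partial\lambda'=1$ at the origin.

We can therefore solve $\phi(y(x,\lambda),\lambda')=\lambda$ by a series $\lambda'=\lambda+\cdots$ of degree zero. After this substitution, $J_d\equiv F_d^\bullet$ modulo $z^{-2}$. The series $J_d$ is semiclassical by (\ref{eqn:J}), Proposition \ref{prop:cycles}(1) and Lemma \ref{lem:props}(1). Proposition \ref{prop:semi} and Lemma \ref{lem:unique} give $J_d=F_d^\bullet$, and they give the same for $d=1$.

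Finally, Lemma \ref{lem:props}(3) shows that $\lambda'^2=\lambda^2$. So $\lambda'=\lambda$, and (\ref{eqn:J}) is the assertion of Theorem 1.\qed

\subsection{Proof of Theorem 2}
We compute the one-part vertex as a polynomial in $d$ and then put $d=0$. Fix $\chi$, and let $\xibar$ be the hook $\xi=(n+1,1^{d-n-1})$ placed at $\chi$.

\subsubsection{Critical values at hooks}
Put $a=(A+\sqrt{-1}B)/\sqrt2$ and $a^\dagger=(A-\sqrt{-1}B)/\sqrt2$. In a basis $f_0,\dots,f_{d-1}$, the fixed point $\xi$ of $\cC_d$ is
$$a^\dagger f_j=f_{j+1},\qquad af_j=\begin{cases}\lambda jf_{j-1},&j\leq n,\\ \lambda(j-d)f_{j-1},&j>n,\end{cases}$$
where $f_d=0$. It satisfies $[A,B]-u=-udE_{nn}$. The $(n,n)$ entry of a word in $A,B$ is a polynomial in $n$ and $d$. Its value at $d=0$ is the $(n,n)$ entry in the Fock representation of the Weyl algebra $[A,B]=u$. We denote that entry by $(\ \cdot\ )_n$.

By the proof of Lemma \ref{lem:local}, $X$ and $Y$ are noncommutative power series in $A,B$ and the central variable $u$, independent of $d$. So $W$ is the trace of such a series. We bring it to normal form.

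For a cyclic word $g$, the derivation $A\mapsto\partial_Bg$, $B\mapsto-\partial_Ag$ kills $[A,B]$. It sends $H$ to the infinitesimal rotation of $\tr g$. First make a unimodular linear change, depending on $y$, so that the quadratic part of $W$ is a multiple of $H$. Then use exponentials of these derivations to remove, weight by weight, all terms that are not rotation invariant. In the new variables, $c_{\xibar}$ is the fixed point $\xi$. The series $X,Y$ still do not depend on $d$, and (\ref{eqn:comm}) still holds.

In the completed Weyl algebra, (\ref{eqn:comm}) gives $XY=qYX$, and hence $Y'=qY$. Put $\hat X=q^{-1/2}X$ and $\hat Y=q^{1/2}Y$. If $v$ has coordinates $(i,j)$ in the chosen basis of $N$, put $\hat Z^v=\exp(i\log\hat X+j\log\hat Y)$. Then $\hat Z^v\hat Z^{v'}=q^{v\wedge v'/2}\hat Z^{v+v'}$. These elements are unchanged by the moves (\ref{eqn:moves}).

At the hook, $XYX^{-1}=(q+R)Y$, where $R=-udE_{nn}Y'Y^{-1}$ has rank one. Taking traces of $r$-th powers gives
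$$(1-q^r)\tr Y^r=rq^{r-1}\tr(RY^r)+\cdots,$$
where the omitted terms are products of two or more factors $\tr(RY^j)$. Each such factor has polynomial coefficients in $n,d$ and is divisible by $d$. Therefore
$$\tr Y^r=\frac{d\,(\hat Y^r)_n}{\cS(r\lambda)}+O(d^2).$$
After dividing by the constant term of $Y^r$, both sides are polynomial in $r$ in each weight. Differentiating at $r=0$ gives $\tr\log Y=d\,(\log\hat Y)_n+O(d^2)$. By (\ref{eqn:moves}), the same formulas hold for every $X_v$.

Put $\hat y_{e_a}=y_{e_a}/\cS(m_a\lambda)$, and $\hat y_v=y_v/\cS(\lambda)$ for $v\in\sB$. We have shown that
\begin{equation}\label{eqn:hook}
W(c_{\xibar})=d\,(\hat W)_n+O(d^2),\qquad\hat W=\sum_v\hat y_v\hat Z^v-\sum_at_a\log\hat Z^{e_a}.
\end{equation}

The calculation remains valid after an infinitesimal substitution $a\mapsto a+\epsilon(a^\dagger)^j$ or $a^\dagger\mapsto a^\dagger+\epsilon a^j$, where $j\geq0$. The left side does not change, since $c_{\xibar}$ is critical. So $[\hat W,(a^\dagger)^{j+1}]$ and $[\hat W,a^{j+1}]$ have zero diagonal. By induction on the row, $\hat W$ is diagonal in the Fock basis. We write its eigenvalues as $(\hat W)_n=w_0+E(n+\frac12)$.

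\subsubsection{The one-part vertex}
Set $p^{\chi'}=0$ for $\chi'\neq\chi$. Then $\sD F^\bullet$ is $e^{p_1}$ times a series in $\lambda,x,z$ whose coefficients are polynomials in $p=p^\chi$. So the coefficients of $h_\xi I_{\xibar}$ are combinations of normalized characters of $\xi$. By \cite{KO}, these are polynomials in the power sums of the modified Frobenius coordinates. For our hook the power sums are
$$(\nu+d/2)^j-(\nu-d/2)^j,\qquad\nu=n+(1-d)/2,$$
and they are divisible by $d$. Together with Proposition \ref{prop:semi}, this gives
$$I_{\xibar}=\frac1{d!}\binom{d-1}ne^{-d\,\cE/z},\qquad\cE\in\bC[\nu,d][[\lambda,x,z]].$$
At $x=0$, we have $\cE=\sigma\lambda\nu$ up to terms of order two in $(\lambda,z)$. By (\ref{eqn:hook}), $\cE=E(\nu)$ at $d=z=0$.

Put $\zeta=z/d$ and $b=\sigma\lambda/\zeta$. The coefficient of $p_d$ in $s_\xi$ is $(-1)^{d-1-n}/d$ for our hook, and it is zero for partitions that are not hooks. Take the coefficient of $p^\chi_d$ in Theorem 1 and multiply by $d\cdot d!\,(-b)^{1-d}$. We get
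\begin{multline*}
\sum_k\chi(k)t^k\rho_k(\zeta)\,m\prod_{a:\,k_a=0}t_a\sum_{g,\gamma}\lambda^{2g}\frac{x_\gamma}{\gamma!}
\int_{\Mbar_{g,(-k,\gamma)}(\cB G)}\frac{\Lambda_1(t_1)\Lambda_2(t_2)\Lambda^\vee_g(-d\zeta)}{\zeta(\zeta+\psi_1)}\\
=b^{1-d}\,e^{-(\cE-\sigma\lambda\nu)/\zeta}\Big|_{\nu=-\partial_b}\big(2\sinh\tfrac b2\big)^{d-1}.
\end{multline*}
Here $\Lambda_g^\vee(t)=t\Lambda_0(t)$, and $\partial_b$ acts only on the last factor. Both sides lie in $\bC[d]((b))((\zeta))[[x]]$. They agree for all $d\geq1$, so they agree at $d=0$.

At $d=0$, the stable integrals on the left are $O(\zeta^{-2})$. The right side is $b\sum_ne^{-E(n+1/2)/\zeta}$. This is $b$ times the trace of $e^{-(\hat W-w_0)/\zeta}$, expanded around the harmonic oscillator.

The pair $(\log\hat X,\log\hat Y)$ differs from $(A,B)$ by an affine symplectic map and a formal conjugation. So we may compute the trace with Weyl symbols in that pair. The right side becomes
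$$\frac{\sigma}{2\pi\zeta}\int_{\ell_\chi}e^{-(w^0-w_0)/\zeta}\,\hat\eta\,\omega,$$
where $e^{-w^0/\zeta}\hat\eta$ is the symbol of $e^{-\hat W/\zeta}$. By the Moyal formula, the coefficients of $\hat\eta$ are polynomials in $t$, $\zeta^{-1}$ and the $Z^v$ with $v\in N_+$. Apply (\ref{eqn:gamma}) with $z=\zeta$ and let $\chi$ vary. We conclude that
\begin{equation}\label{eqn:period}
\langle\hat\eta\,\omega\rangle_1=p_{(1,0)}-\frac1\zeta\sum_{k\in\sB}x_kp_{(1,k)}+O(\zeta^{-2}).
\end{equation}

\subsubsection{Conclusion}
At $t_2=0$, the coefficient of $p_{(1,0)}$ in (\ref{eqn:period}) involves only monomials on the first axis, and these commute. Its term in $\zeta^{-1}$ is $-t_1\log\hat y_{e_1}$. So $\hat y_{e_1}=1$, and likewise $\hat y_{e_2}=1$.

At $t=0$, the definition of $\cA$ shows that the symbol of $e^{-\hat W/\zeta}$ is
$$\sum_n\frac{(-\hat y/\zeta)^n}{n!}\,Z^{v}\,\cA(Z_1\partial_{Z_1},Z_2\partial_{Z_2},n)\,e^{-(Z_1+Z_2)/\zeta},\qquad v=\sum n_{v'}v'.$$
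Integration by parts replaces $Z_a\partial_{Z_a}$ by $-v_a$. The coefficient of $p_{(1,k)}/\zeta$ in (\ref{eqn:period}) is now the formula of Theorem 2.\qed

\section{Examples}
\subsection{The Gorenstein case}
Let $G=\bZ_m\subset SL_2$, and use the basis $(\frac1m,-\frac1m),e_2$. Writing $y_j$ for $y_{(j/m,1-j/m)}$, we have
$$W=\sum_{j=0}^my_j\tr X^jY-mt_1\log\det X-(t_1+t_2)\log\det Y.$$
Mumford's relation gives $\tau_v=x_v$ in (\ref{eqn:one}). So $\hat y(x)$ is the classical mirror map of \cite{CCIT}.

For $m=2$ it is $\hat y=2\sin(x/2)$, and the coefficient of $p_{(1,0)}$ in $F$ is
$$\cS(\lambda)^{-s_1-s_2}\,{}_2F_1\big(s_1,s_2;\tfrac12;\sin^2\tfrac x2\big).$$
At $(s_1,s_2)=(-\tau,\tau+1)$, this becomes
$$\frac{\cos((\tau+\frac12)x)}{\cS(\lambda)\cos(x/2)},$$
which is $2\lambda\,G^\bullet_{\{(1,0)\}}(\lambda;\tau;x/\lambda)_2$ in the notation of \cite[\S5.1]{Zong}.

\subsection{The non-Gorenstein case}
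Let $v\in\sB$ have $v_1,v_2>0$. The linear term of $x_v$ in Theorem 2 involves a list with one copy of $v$ and with sum zero. By polynomiality we may compute it for $v=-(n_1,n_2)$ with integers $n_a\geq0$. For a list with sum zero the exponent is invariant under cyclic rotation. So the average is the symmetric $q^m$-binomial coefficient divided by $\binom{n_1+n_2}{n_1}$. Summing $\log\cS(jm\lambda)$ over $j$, we find
$$
\frac{\partial x_v}{\partial\hat y_v}\Big|_{\hat y=0}=\exp\sum_{r\geq1}\frac{(-1)^rB_{2r}(m\lambda)^{2r}}{2r\,(2r+1)!}\big(B_{2r+1}(v_1)+B_{2r+1}(v_2)-B_{2r+1}(|v|)\big),
$$
where $B_{2r}$ is the Bernoulli number. Call this series $\cA_v$. The linear term of $\tau_v$ in (\ref{eqn:one}) gives
$$
m\sum_{g\geq0}\lambda^{2g}\int_{\Mbar_{g,(-v,v)}(\cB G)}\frac{\Lambda_1(0)\Lambda_2(0)\Lambda^\vee_g(1)}{1-\psi_1}
=\frac{\cS(\lambda)}{\cS(m_1\lambda)^{v_1}\cS(m_2\lambda)^{v_2}\,\cA_v}.
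$$
For example, if $G$ is generated by $v=(\frac15,\frac25)$, the genus one integral is $\frac1{300}$.

For $0\leq x\leq1$, the Fourier series of the Bernoulli polynomials gives
$$B_{2r+1}(x)=(-1)^{r+1}\frac{2\,(2r+1)!}{(2\pi)^{2r+1}}\big(\sin2\pi x+o(1)\big).$$
The three sines in $\cA_v$ combine to $4\sin\pi v_1\sin\pi v_2\sin\pi|v|$. So if $|v|<1$, the coefficients of $\log\cA_v$ grow factorially. The degree one vertex then has radius of convergence zero in $\lambda$. In particular it is not an algebraic function of $q$, unlike the vertex of \cite{RZ}. The smallest example is the group generated by $(\frac13,\frac13)$.

\section{The Gromov-Witten Invariants of Local $\cB G$ Gerbes}
Let $\bC^*$ rotate $\bP^1$ with tangent weight $-z$ at $0$. The fiber weights are $t$ at $0$ and $t'=t-az$ at $\infty$. A prime will denote the substitution $(t,z)\mapsto(t',-z)$. Virtual localization \cite{Ros1} gives the equivariant lift of $\lambda^{2d}C_d^\bullet$ as
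$$
\sum_{|\mubar|=d}|\Aut\mubar|\,F^\bullet_{\mubar}\,F^{\bullet\prime}_{-\mubar}\prod_i\frac{\mu_i}m\,e(\mu_i,k_i).
$$
Here $F^\bullet_{\mubar}$ is the coefficient of $p_{\mubar}$. The factor $e(r,k)$ is the Euler class of $H^1-H^0$ of the normal bundle on an edge of degree $r$. With $\bar k=-k\in G$,
$$
e(r,k)=\prod_{c=1}^2\Big(\frac zr\Big)^{ra_c+k_c+\bar k_c-1}\frac{\Gamma(rt_c/z+k_c)}{\Gamma(rt'_c/z+1-\bar k_c)} .
$$

By Stirling's formula, $\frac rme(r,k)$ is $mr\Theta^r$ times the eigenvalues of $\sD$ on $p_{(r,k)}$ and of $\sD'$ on $p_{(r,-k)}$, where
$$\Theta=\frac{e^{-(w_0-w_0')/z}}{\sigma\sigma'}.$$
The $S_{\xibar}$ are orthonormal for the bilinear form that pairs $p_{\mubar}$ with $p_{-\mubar}$ to give $|\Aut\mubar|\prod_im\mu_i$. So Theorem 1 turns the sum into
$$\Theta^d\sum_{|\xibar|=d}I_{\xibar}I'_{\xibar}.$$

Now put $z=0$. The amplitudes give $1/\Hess W(c_{\xibar})$. The derivative of the critical value in $t_c$ is $-\log\Delta_{e_c}$, so the exponentials give $\Delta_{e_1}^{a_1}\Delta_{e_2}^{a_2}$. This proves Theorem 3.\qed

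\appendix
\section{A Lemma on the Semigroup $N_+$}
\begin{lemma}\label{lem:lattice}
Every $v\in\sB$ has $|v|\leq1$. Let $\gamma_1,\dots,\gamma_n\in\sB$, and let $\kappa\in N_+\setminus\{0\}$ be congruent to $\sum\gamma_j$ modulo $\bZ^2$. If $|\kappa|+\sum_j(1-|\gamma_j|)\leq1$, then $\kappa\in\sB\cup\{e_1,e_2\}$.
\end{lemma}
\begin{proof}
List the indecomposable elements of $N_+$ by slope as $v^0=e_1/m_1,\dots,v^r=e_2/m_2$. They satisfy the Hirzebruch-Jung relations $v^{i-1}+v^{i+1}=b_iv^i$ with $b_i\geq2$. So the sequence $|v^i|$ is convex. Its end values are at most one, which proves the first claim.

Suppose that $\kappa\neq e_1,e_2$. Then $\kappa\in[0,1)^2$, so $\kappa=\sum\gamma_j-n_1e_1-n_2e_2$ with $n_1,n_2\geq0$. The left side of the inequality is the positive integer $n-n_1-n_2$. Hence $n=n_1+n_2+1$. Order the $\gamma_j$ by slope, and let $\gamma_{n_1+1}=v^i$. Then
$$\kappa=v^i+\sum_{j\leq n_1}(\gamma_j-e_1)+\sum_{j>n_1+1}(\gamma_j-e_2).$$

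Let $\varphi$ be the linear function that equals $1$ at $v^i$ and at one of its neighbors. By the relations, $\varphi(v^j)$ does not decrease as $j$ moves away from $i$ in either direction. So $\varphi\geq1$ on $N_+\setminus\{0\}$, and $\varphi\leq0$ on every term of the two sums. Thus $\varphi(\kappa)\leq1$, and $\kappa$ is indecomposable.
\end{proof}

\end{document}
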